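\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bi}{\mathbf i}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cost}{\operatorname{cost}}

\title{Two-sided moment estimates for sparse random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a polynomial of degree at most $D$ in independent variables $X_i=\delta_i\xi_i$, where $\delta_i\sim\mathrm{Bernoulli}(p_i)$ and the amplitudes $\xi_i$ are $\alpha$-sub-exponential. For all $0<\alpha\le\infty$, all $p_i$ and all $r\ge2$, we bound the $L_r$ norm of $f(X)-\E f(X)$ by an explicit deterministic sum over \emph{cores}. These are sets of at most $\max\{r/2,D\}$ coordinates, each of which has a noticeable effect on a norm of the expected derivatives of $f$. For Weibull amplitudes the bound is two-sided, with constants depending only on $D$ and $\alpha$. This sharpens the upper bound of Dai and Wang for $\alpha\le1$ and removes the restriction on $\alpha$. The proof also gives a two-sided formula for polynomials of any degree in arbitrary independent variables.

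As an application, we bound the smallest singular value of a matrix whose columns are sparse simple tensors in $\R^{n^d}$, down to density $\mathrm{polylog}(n)/n$.
\end{abstract}

\section{Introduction}

Many statistics of independent variables, from sample covariances to subgraph counts, are polynomials of low degree. Their concentration is usually expressed through $L_r$ norms. An estimate is then most useful when its constants depend neither on $r$ nor on the dimension, and when it can be reversed. This paper gives such an estimate for polynomials whose inputs are zero most of the time.

Linear forms are well understood. Rademacher sums were treated in \cite{MS90,Hit93}, and Lata{\l}a \cite{Lat97} found a two-sided formula for arbitrary independent symmetric summands. For quadratic forms the standard upper bound is the Hanson--Wright inequality \cite{HW71}. Sparse versions appear in \cite{Zhou19,HWZ24}.

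For chaoses of arbitrary order, two-sided estimates were proved by Lata{\l}a \cite{Lat06} in the Gaussian case and by Kolesko and Lata{\l}a \cite{KL15} for log-convex tails. Adamczak and Lata{\l}a \cite{AL12} settled log-concave tails up to order three. Meller \cite{Mel26} recently obtained every order under the condition $\|X_i\|_{L_{2r}}\le K\|X_i\|_{L_r}$; see \cite{Zhao26} for Banach space valued chaoses. For sparse variables $K$ blows up as $p_i\to0$. The Rosenthal-type estimates of \cite{GLZ00} need no regularity, but they are two-sided only up to factors that grow with $r$.

General polynomials of non-centered variables were studied by Adamczak and Wolff \cite{AW15} and by G\"otze, Sambale and Sinulis \cite{GSS21}, in terms of the expected derivatives $\E f^{(d)}(X)$. Dai and Wang \cite{DW26} extended this theory to $X_i=\delta_i\xi_i$ with $\|\xi_i\|_{\Psi_\alpha}\le1$. For $0<\alpha\le1$ they proved
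\begin{equation}\label{DW}
\|f(X)-\E f(X)\|_{L_r}\lesssim_{D,\alpha}\sum_{d\le D}\ \sum_{I\subseteq[d]}\ \sum_{\cJ\in\Pi([d]\setminus I)}r^{|\cJ|/2+|I|/\alpha}M_{d,I,\cJ}.
\end{equation}
Here $\Pi$ denotes the set of partitions, and $M_{d,I,\cJ}$ is the largest $\cJ$-partition norm of a slice of $\E f^{(d)}(X)$ with the indices in $I$ fixed. Each entry of the slice is weighted by $\sqrt{p_i}$ for every value $i$ taken by a free index and by no fixed index. They left the range $\alpha>1$ open. For diagonal-free chaoses with $1<\alpha\le\infty$, Dai, He, Wang and Zhu \cite{DHWZ26} improved the largest-entry term of the $\alpha=1$ bound by a power of a logarithm. Neither bound can be reversed in general.

We prove an estimate for every $\alpha\in(0,\infty]$ that is attained, for every polynomial and all $p_i$, by Weibull amplitudes. It rests on two facts. First, at the level of the $r$-th moment, all but $O(r)$ coordinates can be replaced by random signs with the right variance. Second, once the exceptional set is pruned of inessential coordinates, a union bound over its possible positions loses only a factor $C^r$. Both facts hold for arbitrary independent inputs.

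Section~\ref{sec:main} states the results and compares them with \eqref{DW}. Section~\ref{sec:app} applies them to sparse simple tensors. The proofs are in Section~\ref{sec:proofs}, and two known lemmas are reproved in the appendix.

\section{Main results}\label{sec:main}

Let $X_i=\delta_i\xi_i$ for $i\in[n]$, where all the $\delta_i$ and $\xi_i$ are independent and $\delta_i\sim\mathrm{Bernoulli}(p_i)$ with $0<p_i\le1$. Put $\Delta=\{i:\delta_i=1\}$. Let $f:\R^n\to\R$ be a polynomial of degree at most $D$. Fix $0<\alpha\le\infty$, with $1/\infty=0$, and assume
\begin{equation}\tag{A}\label{A}
\PP\{|\xi_i|>t\}\le2e^{-t^\alpha}\ \ (t\ge0)\quad\text{if }\alpha<\infty,\qquad\qquad|\xi_i|\le1\quad\text{if }\alpha=\infty.
\end{equation}
This holds whenever $\|\xi_i\|_{\Psi_\alpha}\le1$. The $\xi_i$ need not be centered. We call the model \emph{extremal} in each of the following cases:
\begin{itemize}
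\item $\alpha<\infty$ and $\PP\{|\xi_i|>t\}=e^{-t^\alpha}$ for all $i$ and $t\ge0$;
\item $\alpha=\infty$ and every $|\xi_i|$ is uniform on $[0,1]$;
\item $\alpha=\infty$, $f$ is multi-affine, and $|\xi_i|=1$, $p_i\le1/2$ for all $i$.
\end{itemize}
The last case includes subgraph counts in Erd\H{o}s--R\'enyi graphs.

Unless stated otherwise, $C$, $c$ and the constants in $\lesssim$ and $\asymp$ depend only on $D$ and $\alpha$. Throughout,
\[
r\ge2,\qquad\kappa=\max\{r/2,D\}.
\]

We call the index positions of a tensor its \emph{slots}. A \emph{marked partition} $\cJ$ is a partition of the slots with one slot marked in each block. An array $y^J$ indexed by the slots of a block $J$ is \emph{admissible} if $\|y^J\|_{\HS}^2\le r$ and every slice obtained by fixing the marked index has Hilbert--Schmidt norm at most $1$. Following \cite{AL12}, set
\[
\|A\|_{\cJ,r}=\max\Big\{\Big\langle A,\bigotimes_{J\in\cJ}y^J\Big\rangle:\ y^J\text{ admissible}\Big\},\qquad R(A)=\max_{\cJ}\|A\|_{\cJ,r}.
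\]
For a scalar, $R$ is the absolute value. The usual partition norm $\|A\|_{\cJ}$ is the same maximum over $\|y^J\|_{\HS}\le1$. Thus $\|A\|_{\cJ,r}\le r^{|\cJ|/2}\|A\|_{\cJ}$, and $R(A)\ge\|A\|_{\HS}$. We write $A(x^j:j\in I)$ for the tensor obtained by contracting each slot $j\in I$ with the vector $x^j$.

A \emph{type} is a sequence $\bk=(k_1,\dots,k_m)$ of positive integers with $m\ge1$ and $|\bk|=\sum_jk_j\le D$. Define
\[
A^{\bk}_{\bi}=\E\,\partial_{i_1}^{k_1}\cdots\partial_{i_m}^{k_m}f(X)\quad\text{if }i_1,\dots,i_m\text{ are distinct},\qquad A^{\bk}_{\bi}=0\quad\text{otherwise}.
\]
For $I\subseteq[m]$ and $x=(x^j)_{j\in I}$, let $A^{\bk}[x]$ be $A^{\bk}(x^j:j\in I)$ with each entry multiplied by $\prod_{j\notin I}\sqrt{p_{i_j}}$. For $S\subseteq[n]$, let $T_\gamma(S)$ be the set of vectors $x$ supported in $S$ with $\|x\|_\gamma\le r^{1/\gamma}$. The \emph{value} of $S$ is
\[
V_r(S)=\max_{\bk}\ \max_{I\subseteq[m]}\ \max_{x^j\in T_{\alpha/k_j}(S)}R\big(A^{\bk}[x]\big).
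\]
It measures the size of $f-\E f$ when the coordinates in $S$ are selected and given favourable amplitudes, while the other coordinates fluctuate like random signs.

A set $S$ is a \emph{core} of a set function $V\ge0$ if $|S|\le\kappa$ and
\[
V(S\setminus\{i\})<e^{-1/r}V(S)\qquad\text{for every }i\in S.
\]
The empty set is always a core. Finally, let
\[
\Phi_r=\Big(\sum_{S\text{ core of }V_r}V_r(S)^r\prod_{i\in S}p_i\Big)^{1/r},\qquad W_r=\max_{|S|\le\kappa}V_r(S).
\]

\begin{theorem}\label{thm:main}
Let $0<\alpha\le\infty$ and assume \eqref{A}. For every $r\ge2$,
\[
\|f(X)-\E f(X)\|_{L_r}\lesssim\Phi_r\asymp\Big\|\max_{S\subseteq\Delta,\ |S|\le\kappa}V_r(S)\Big\|_{L_r}\le W_r.
\]
If the model is extremal, then
\[
\|f(X)-\E f(X)\|_{L_r}\asymp\Phi_r.
\]
\end{theorem}

\paragraph{The cubic case.}
The bound by $W_r$ requires no counting. Let $p_i=p$, let the $\xi_i$ be centered, and let $f(x)=\sum b_{ijk}x_ix_jx_k$ with $B=(b_{ijk})$ symmetric and diagonal-free. Only the type $(1,1,1)$ contributes, and Theorem~\ref{thm:main} gives
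\begin{align*}
\|f(X)\|_{L_r}\lesssim{}&p^{3/2}\big(\sqrt r\,\|B\|_{\HS}+r\|B\|_{\{1,2\},\{3\}}+r^{3/2}\|B\|_{\{1\},\{2\},\{3\}}\big)\\
&+p\max_x\big(\sqrt r\,\|B(x)\|_{\HS}+r\|B(x)\|_{\op}\big)+\sqrt{pr}\,\max_{x,y}\|B(x,y)\|_2+\max_{x,y,z}|B(x,y,z)|.
\end{align*}
Here $x,y,z$ have at most $\kappa$ nonzero entries and $\ell_\alpha$ norm at most $r^{1/\alpha}$. For $\alpha\le1$ the maxima are attained at multiples of basis vectors, which gives the slices in \eqref{DW}. For $\alpha>1$ the large deviation may be shared among many coordinates.

\medskip
The next corollary gives tail bounds and shows how far $W_r$ can be from $\Phi_r$.

\begin{coro}\label{cor:tail}
Assume \eqref{A} and put $L=\max_i\log(e/p_i)$.
\begin{itemize}
\item[(a)] For $r\ge2$, $\ \PP\{|f(X)-\E f(X)|>C\Phi_r\}\le e^{-r}$.
\item[(b)] For $r\ge\max\{2,L\}$, $\ L^{-D(1-1/\alpha)_+}W_r\lesssim\Phi_r\lesssim W_r$.
\item[(c)] For $r\ge\max\{2,L\}$ and an extremal model, $\ \PP\{|f(X)-\E f(X)|\ge c\Phi_r\}\ge e^{-Cr}$.
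\end{itemize}
\end{coro}

The same principle holds with no assumption on the shape of the laws. Let $X_1,\dots,X_n$ now be any independent variables with $\E|X_i|^{Dr}<\infty$. Let $\pi_{i,1},\pi_{i,2},\dots$ be the nonconstant orthonormal polynomials of $X_i$ of degree at most $D$. Let $\hat f^m$ be the $m$-tensor indexed by pairs $(i_j,l_j)$ whose entries are $\E[f(X)\prod_j\pi_{i_j,l_j}(X_{i_j})]$ if the $i_j$ are distinct, and $0$ otherwise. For $x\in\R^n$ write $x\pi=(x_i\pi_{i,l}(X_i))_{i,l}$, and put
\[
U_r(S)=\max_{1\le m\le D}\ \max_{I\subseteq[m]}\ \max_{x^j\in T_\infty(S)}R\big(\hat f^m(x^j\pi:j\in I)\big).
\]
This quantity, and whether $S$ is a core of $U_r$, depend only on $(X_i)_{i\in S}$.

\begin{theorem}\label{thm:general}
For such variables and every $r\ge2$, with constants depending only on $D$,
\[
\|f(X)-\E f(X)\|_{L_r}\asymp\Big\|\max_{|S|\le\kappa}U_r(S)\Big\|_{L_r}\asymp\Big(\sum_{S}\E\big[U_r(S)^r\one_{\{S\text{ is a core of }U_r\}}\big]\Big)^{1/r}.
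\]
\end{theorem}

\subsection{Discussion of Theorem~\ref{thm:main}}

Suppose $\alpha\le1$. Then $T_{\alpha/k}(S)$ lies in the convex hull of its points $\pm r^{k/\alpha}e_i$, so cores have at most $D$ elements. For symmetric multilinear forms this matches the sum over tuples in \cite{KL15}. Repeating the $j$-th index $k_j$ times identifies $A^{\bk}$ with the part of $\E f^{(|\bk|)}(X)$ that has a prescribed pattern of equal indices. Restricting to such a pattern increases the partition norms of slices by at most a constant factor \cite[Lemma~3.4]{GSS21}. Hence $W_r$ is at most a constant times the right side of \eqref{DW}, and Theorem~\ref{thm:main} implies \eqref{DW}. The improvement can be arbitrarily large: for $f=x_1$ and $r=2$ we have $\Phi_2\asymp\sqrt{p_1}$, while \eqref{DW} gives a constant.

Suppose $\alpha>1$. Take $f=\sum_ix_i$ and $p_i=1/n$, with $n\ge r$. Then $V_r(S)=\max\{\sqrt r,\,r^{1/\alpha}|S|^{1-1/\alpha}\}$, and the middle expression in Theorem~\ref{thm:main} gives
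\[
\Phi_r\asymp r/(\log r)^{1-1/\alpha}.
\]
So \eqref{DW}, which would give $\sqrt r+r^{1/\alpha}$, is false for $\alpha>1$. If $n\ge e^r$, every single term of $\Phi_r^r$ is at most $(C\sqrt r+Cr^{1/\alpha})^r$. The sum over cores therefore cannot be replaced by its largest term. The gain over \cite{DHWZ26} can be a power of $r$: for $f=x_1x_2$, centered amplitudes and $p_i=1$, that bound is $r^2$ up to logarithms, whereas $W_r\asymp r^{2/\alpha}$.

Two limitations remain. For $\alpha>1$, evaluating $\Phi_r$ is a counting problem over sets of size up to $\kappa$, and our formula without counting, $W_r$, is sharp only up to the factor in Corollary~\ref{cor:tail}(b). Also, we prove lower bounds on tails only for $r\ge L$. Below that level the moments can be dominated by events of probability much less than $e^{-r}$.

The idea of cores comes from Harel, Mousset and Samotij \cite{HMS22}. They obtain sharp upper-tail exponents for polynomials with nonnegative coefficients under a hypothesis, entropic stability, saying that there are few cores. We show that a version of this property with a loss of $C^r$ holds for every polynomial.

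Our main tool is to add noise to the test arrays in a tensor norm and to pay for the shift in relative entropy. This PAC-Bayesian device (see \cite{Zhi24}) was applied to Gaussian chaoses by Aden-Ali \cite{AA25}, and to Rademacher and other regular chaoses by Meller \cite{Mel26}. We use it for two further purposes: to confine a maximizer to $O(r)$ coordinates, and to count cores. We take heavy-tailed noise, so that large amplitudes are cheap.

\section{Applications: Subspace Distance and Smallest Singular Values}\label{sec:app}

Let $X=X^{(1)}\otimes\dots\otimes X^{(d)}\in\R^{n^d}$ with $X^{(s)}_i=\delta^{(s)}_i\xi^{(s)}_i$. Assume that all the variables are independent, that $\delta_i^{(s)}\sim\mathrm{Bernoulli}(p)$, and that the $\xi_i^{(s)}$ have mean zero and variance one, with $\xi_i^{(s)}/K$ satisfying \eqref{A}. In this section constants depend on $d$, $\alpha$ and $K$.

\begin{theorem}\label{thm:dist}
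Let $0<\alpha\le2$ and $np\ge1$. For every nonzero matrix $B$ with $n^d$ columns and every $t\ge0$,
\[
\PP\Big\{\big|\|BX\|_2-p^{d/2}\|B\|_{\HS}\big|\ge t\|B\|_{\op}\Big\}\le2\exp\Big[-c\min\Big\{\Big(\frac{t}{(np)^{(d-1)/2}}\Big)^{\alpha},\ t^{\alpha/d}\Big\}\Big].
\]
\end{theorem}

When $B$ is an orthogonal projection, this controls the distance from $X$ to a fixed subspace.

\begin{coro}\label{cor:smin}
Let $0<\alpha\le2$ and $0<\eps<1$. Let $\mathbf X$ be a matrix whose columns are $m\le(1-\eps)n^d$ independent copies of $X$. If $\eps np\ge C(\log en)^{2/\alpha}$, then
\[
\PP\Big\{\sigma_{\min}(\mathbf X)>\frac12p^{d/2}\sqrt{\frac{\eps}{1-\eps}}\Big\}\ge1-2\exp\big[-c(\eps np)^{\alpha/2}\big].
\]
\end{coro}

\paragraph{Remarks on the applications.}
The dense sub-Gaussian case is due to Vershynin \cite{Ver20}. The sparse results in \cite{DW26} require $\alpha\le1$. They have $n$ in place of $np$ in the term with exponent $\alpha$, and $\eps np^d$ in place of $\eps np$ in the corollary. For fixed $\eps$, the admissible density thus drops from about $n^{-1/d}$ to $\mathrm{polylog}(n)/n$. This is optimal up to the power of the logarithm, since each column vanishes with probability at least $(1-p)^n$.

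\section{Proofs of our main results}\label{sec:proofs}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}

Below, $\eps,\eps^1,\eps^2,\dots$ are independent Rademacher vectors. For a vector $b$ let
\[
N(b)=\max\{\langle u,b\rangle:\|u\|_\infty\le1,\ \|u\|_2^2\le r\}.
\]
By \cite{MS90,Hit93}, $\|\langle\eps,b\rangle\|_{L_r}\asymp N(b)$. For a tensor $b$ indexed by a marked block $J$, let $N_J(b)$ be the maximum of $\langle b,y\rangle$ over admissible $y$. It equals $N$ of the vector of Hilbert--Schmidt norms of the slices along the marked index. In particular, deleting entries of $b$ does not increase it.

\begin{lemma}\label{lem:N}
Let $b\ne0$, $\tau=N(b)/r$ and $w_i=\max\{|b_i|,\tau\}$. Then, for every vector $a$,
\[
\sum_i\min\{1,b_i^2/\tau^2\}\le r,\qquad\sum_i\frac{b_i^2}{w_i}\le N(b),\qquad N(a)^2\le2N(b)\sum_i\frac{a_i^2}{w_i}.
\]
Consequently $\E N(a)^2\le2N\big((\|a_i\|_{L_2})_i\big)^2$ for every random vector $a$.
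\end{lemma}

\begin{proof}
Put $u_i=b_i/w_i$. Then $s=\|u\|_2^2$ is the first sum, and $\langle u,b\rangle\ge\tau s$. If $s>r$, testing with $\sqrt{r/s}\,u$ gives $N(b)\ge\tau\sqrt{rs}>N(b)$. So $s\le r$, and the second sum is $\langle u,b\rangle\le N(b)$. If $\|v\|_\infty\le1$ and $\|v\|_2^2\le r$, then $\sum w_iv_i^2\le\tau r+\sum_{|b_i|>\tau}|b_i|\le2N(b)$. The third bound follows by Cauchy--Schwarz. For the last claim take $b_i=\|a_i\|_{L_2}$.
\end{proof}

Given a family $y=(y^1,\dots,y^\nu)$ of at most $D$ arrays, let $Z$ be a family of the same shape whose entries are independent with density
\[
\phi(t)=\frac2\pi(1+t^2)^{-2}.
\]
These entries have mean $0$ and variance $1$. Let $\cost(y)=\sum_e\log(1+y_e^2)$, the sum being over all entries. A family of admissible arrays has cost at most $Dr$.

\begin{lemma}[Smoothing]\label{lem:smooth}\leavevmode
\begin{itemize}
\item[(a)] For $g\ge0$, $\ \E\log g(y+Z)\le\log\E g(Z)+2\cost(y)$. In particular, if $\cost(y)\lesssim r$, then $\E\log_+\big(g(y+Z)/\|g(Z)\|_{L_r}\big)\le C$.
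\item[(b)] If $b$ is a multilinear form and $b(y)\ne0$, then $\E\log_+|b(y)/b(y+Z)|\le C$.
\item[(c)] Let $b$ be multilinear with values in the tensors indexed by a marked block $J$. For $G\subseteq[\nu]$, let $b_G(y)$ be the tensor obtained by contracting the arguments outside $G$ with $y$ and joining the slots of the arguments in $G$ to $J$. Call the enlarged block $J_G$, and keep its mark. Then
\[
\E N_J\big(b(y+Z)-b(y)\big)\le\sqrt2\sum_{G\ne\emptyset}N_{J_G}\big(b_G(y)\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) For one entry $z$ of $Z$, Jensen's inequality and symmetry give
\[
\E\log\frac{\phi(z)}{\phi(z+s)}\le2\log\E\frac{1+(z+s)^2}{1+z^2}\le2\log(1+s^2).
\]
Now apply Jensen's inequality to $\E g(Z)=\E[g(y+Z)\prod_e\phi(y_e+Z_e)/\phi(Z_e)]$. For the second claim use the function $1+(g/\|g(Z)\|_{L_r})^r$.

(b) By changing one argument at a time, it suffices to bound $\E\log_+|a/(a+\zeta)|$, where $a\ne0$ and $\zeta$ is a nonzero linear combination of entries of $Z$. The Student density $\phi$ is a scale mixture of centered Gaussians, and hence so is the law of $\zeta$. Its density is therefore symmetric and unimodal, so it is at most $1/(2|t|)$ at $t$. Thus $\PP\{|a+\zeta|\le u|a|\}\le2u$ for $u\le1/2$, which proves the claim.

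(c) Expand $b(y+Z)-b(y)$ according to the set $G$ of arguments in which $Z$ is used. Each slice of the $G$-th term has mean squared norm equal to the squared norm of the corresponding slice of $b_G(y)$. Apply the last claim of Lemma~\ref{lem:N}.
\end{proof}

The next two lemmas are known. In the first, the lower bound is from \cite{AL12} and the upper bound is from \cite{Mel26}. Short proofs of both lemmas are in the appendix.

\begin{lemma}\label{lem:rad}
For every tensor $A$ of order $m\le D$, $\ \|\langle A,\eps^1\otimes\dots\otimes\eps^m\rangle\|_{L_r}\asymp R(A)$.
\end{lemma}

\begin{lemma}\label{lem:dec}
Let $X$ have independent coordinates, and let $X^1,\dots,X^D$ be independent copies of $X$. For $1\le m\le D$ and distinct $i_1,\dots,i_m$, let $h_{\bi}$ be kernels in $L_r$ that are centered in each variable and invariant under simultaneous permutations of indices and variables. Then
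\[
\Big\|\sum_m\sum_{\bi}h_{\bi}(X_{i_1},\dots,X_{i_m})\Big\|_{L_r}\asymp\max_m\Big\|\sum_{\bi}h_{\bi}(X^1_{i_1},\dots,X^m_{i_m})\Big\|_{L_r}.
\]
The same holds with factors $\eps^1_{i_1}\cdots\eps^m_{i_m}$ inserted on the right.
\end{lemma}

\subsubsection{A decoupled model}

Both theorems will follow from one statement. Let $\omega_i\in\R^{q_i}$, $q_i\le D$, be independent random vectors with finite $r$-th moments and $\E\omega_i\omega_i^\top=\mathrm{Id}$. Let $\Omega=\{(i,l):i\le n,\ l\le q_i\}$. For $x\in\R^n$ write $x\omega=(x_i\omega_{i,l})\in\R^\Omega$.

Let $\mathcal A$ be a family of at most $2^D$ tensors. Each $A\in\mathcal A$ is indexed by $\Omega^m$ for some $1\le m\le D$, and vanishes whenever two of $i_1,\dots,i_m$ coincide. Each slot $j$ of $A$ carries an exponent $\gamma_j\in\{\alpha,\alpha/2,\dots,\alpha/D\}$. Let $\omega^1,\dots,\omega^m$ be copies of $\omega$. Let $\eta^j_i\ge0$ satisfy $\PP\{\eta_i^j>t\}=e^{-t^{\gamma_j}}$, with $\eta^j_i=1$ if $\alpha=\infty$. All these variables are independent. Multiplying vectors coordinatewise, put
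\[
\Xi_A=\Big\langle A,\bigotimes_{j=1}^m\eps^j\eta^j\omega^j\Big\rangle,\qquad V_\omega(S)=\max_{A\in\mathcal A}\ \max_{I\subseteq[m]}\ \max_{x^j\in T_{\gamma_j}(S)}R\big(A(x^j\omega:j\in I)\big),
\]
and $V^*_\omega=\max_{|S|\le\kappa}V_\omega(S)$.

\begin{prop}\label{prop:model}
We have
\[
\max_{A\in\mathcal A}\|\Xi_A\|_{L_r}\asymp\|V^*_\omega\|_{L_r}\asymp\Phi,\qquad\text{where }\ \Phi^r=\E\sum_{S\text{ core of }V_\omega}V_\omega(S)^r.
\]
\end{prop}

A set of size at most $\kappa$ that is not a core has an element whose removal lowers its value by a factor of at most $e^{1/r}$. Repeating this, we reach a core and lose at most a factor $e^{\kappa/r}\le C$. Hence $\|V_\omega^*\|_{L_r}\lesssim\Phi$. It remains to prove
\begin{equation}\label{two}
\|\Xi_A\|_{L_r}\lesssim\|V^*_\omega\|_{L_r}\qquad\text{and}\qquad\Phi\lesssim\max_A\|\Xi_A\|_{L_r}.
\end{equation}

\subsubsection{Localization on few coordinates}

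We start with a one-slot statement. Write $\eta=\eta^j$ and $\gamma=\gamma_j$, and let $r_0=D(1+D/\alpha)r$.

\begin{lemma}\label{lem:select}
Let $\beta_i\ge0$ and $\sum_i\beta_i\le1$. There are a set $S$ and numbers $\Lambda\ge0$, $H\ge1$, measurable in $(\beta,\omega,\eta)$, such that
\[
|S|\le rH,\qquad\eta\one_S\in H^{1/\gamma}T_\gamma(S),\qquad\sum_{i\notin S}\eta_i^2\|\omega_i\|_2^2\beta_i\le\Lambda^2.
\]
Moreover $\|\Lambda\|_{L_r}\le C$, and $\|H\|_{L_{r_0}(\eta)}\le C$ for every $\omega$.
\end{lemma}

\begin{proof}
Put $a_i=\|\omega_i\|_2^2\beta_i$. Let $S_1$ index the $\lfloor r\rfloor$ largest $a_i$ (all of them if $n<r$), and let $\Lambda_1^2=\sum_{i\notin S_1}a_i$. If $\sum_i\min\{1,ra_i/\lambda\}<r$, then every $i$ with $a_i>\lambda/r$ lies in $S_1$, and so $\Lambda_1^2\le\lambda$. This sum has independent terms in $[0,1]$ and mean at most $Dr/\lambda$. Chernoff's bound gives $\PP\{\Lambda_1^2>\lambda\}\le(eD/\lambda)^r$, so $\|\Lambda_1\|_{L_r}\le C$. If $\gamma=\infty$, take $S=S_1$, $\Lambda=\Lambda_1$ and $H=1$.

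Otherwise put $h_i=1$ for $i\in S_1$, and $h_i=\min\{1,r\eta_i^2a_i/\Lambda_1^2\}$ for $i\notin S_1$, with $0/0=0$. Set
\[
S=\{i:h_i=1\},\qquad rH=r+\sum_ih_i(1+\eta_i^\gamma),\qquad\Lambda^2=\Lambda_1^2H.
\]
The three displayed properties follow at once. Now fix $\omega$, and recall that $\eta_i^\gamma$ is standard exponential. By convexity,
\[
\E_\eta e^{h_i(1+\eta_i^\gamma)/2}\le1+\E_\eta h_ie^{(1+\eta_i^\gamma)/2}.
\]
This is at most $C$ for $i\in S_1$, and at most $1+Cra_i/\Lambda_1^2$ for $i\notin S_1$. Hence $\E_\eta e^{rH/2}\le e^{Cr}$. This gives the bound on $H$, and then the bound on $\Lambda$.
\end{proof}

\begin{proof}[Proof of the first inequality in \eqref{two}]
For $I\subseteq[m]$, obtain $A_I$ from $A$ by summing over $l_j$ against $\eta^j_{i_j}\omega^j_{i_j,l_j}$ for each $j\in I$. It is again an $m$-tensor, with the slots in $I$ indexed by $[n]$. By Lemma~\ref{lem:rad}, $\|\Xi_A\|_{L_r}\lesssim\|R(A_{[m]})\|_{L_r}$. So it suffices to show that
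\begin{equation}\label{ind}
\big\|\,\|A_I\|_{\cJ,r}\big\|_{L_r}\lesssim\|V^*_\omega\|_{L_r}
\end{equation}
for all $I$ and all marked partitions $\cJ$ of $[m]$. We use induction on $|I|$ and, for fixed $I$, on $|\cJ|$. For $I=\emptyset$ we have $R(A)\le V_\omega(\emptyset)$. Let $I\ne\emptyset$, and put $\mu=\max_{|\cJ'|<|\cJ|}\|A_I\|_{\cJ',r}$, with $\mu=0$ if $|\cJ|=1$.

\emph{Step 1: a set for each slot.}
Fix $j\in I$, let $J$ be its block, and put $\theta=\eta^j\omega^j$. For a family $Y$ of arrays indexed by the other blocks, let $b(Y)$ be the contraction of $A_{I\setminus\{j\}}$ with $Y$. It does not depend on $(\omega^j,\eta^j)$. For $v\in\R^\Omega$, let $v\cdot b$ denote the result of summing $b$ over $l_j$ against $v_{i_j,l_j}$. The contraction of $A_I$ with $Y$ is then $\theta\cdot b(Y)$.

Apply Lemma~\ref{lem:N} to the slice norms of $b=b(Y)$. This attaches to each entry $b_e$ a weight $w_e$ that depends on its marked index. Let $\beta_i(Y)$ be the sum of $b_e^2/(w_eN_J(b))$ over the entries with $i_j=i$, or $0$ if $b=0$. Then $\sum_i\beta_i(Y)\le1$. Using the lemma for each value of $l_j$ separately, and then Cauchy--Schwarz, we get
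\begin{equation}\label{lin}
N_J\big(v\cdot b(Y)\big)^2\le2D\,N_J\big(b(Y)\big)^2\sum_i\|v_i\|_2^2\,\beta_i(Y)\qquad(v\in\R^\Omega).
\end{equation}
Let $S(Y)$, $\Lambda(Y)$ and $H(Y)$ be given by Lemma~\ref{lem:select} for $(\beta(Y),\omega^j,\eta^j)$. Set $\Lambda_j=\|\Lambda(Z)\|_{L_r(Z)}$ and $H_j=\|H(Z)\|_{L_r(Z)}$. By Fubini's theorem, whatever the values of the other variables,
\begin{equation}\label{LH}
\|\Lambda_j\|_{L_r(\omega^j,\eta^j)}\le C,\qquad\|H_j\|_{L_{r_0}(\eta^j)}\le C.
\end{equation}

\emph{Step 2: restricting a maximizer.}
Freeze all the $\omega$'s and $\eta$'s. Let $y$ be an admissible family for $\cJ$, and let $y'$ be its part outside $J$. By Lemma~\ref{lem:smooth}(a), (c) and Markov's inequality, each of the following holds for $Y=y'+Z$ with probability at least $4/5$:
\[
\Lambda(Y)\le C\Lambda_j,\qquad H(Y)\le CH_j,\qquad N_J(b(Y))\le CR(A_{I\setminus\{j\}}),
\]
\[
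N_J\big(\theta\cdot b(Y)-\theta\cdot b(y')\big)\le C\mu.
\]
The last bound holds because joining other blocks to $J$ lowers the number of blocks. Choose $Y$ satisfying all four bounds, and put $S^j=S(Y)$. By \eqref{lin} and the triangle inequality,
\[
N_J\big((\one_{[n]\setminus S^j}\theta)\cdot b(y')\big)\le C\mu+C\Lambda_jR(A_{I\setminus\{j\}}).
\]
So deleting the entries of $y^J$ with $i_j\notin S^j$ changes $\langle A_I,\bigotimes y\rangle$ by at most this amount. The family stays admissible. Start from a maximizer and do this for each $j\in I$ in turn. We obtain
\begin{equation}\label{rec}
\|A_I\|_{\cJ,r}\le R(A_I')+C\mu+C\sum_{j\in I}\Lambda_jR(A_{I\setminus\{j\}}),
\end{equation}
where $A'_I$ keeps only those entries of $A_I$ for which $i_j\in S^j$ for all $j\in I$.

\emph{Step 3: the localized term.}
Apply Lemma~\ref{lem:rad} to $A_I'$, condition on the signs in the slots of $I$, and apply the lemma again to the remaining slots. This bounds $R(A_I')$ by $C\max R(A(x^j\omega^j:j\in I))$, where the maximum is over $x^j$ with $|x^j_i|=\eta^j_i\one_{S^j}(i)$. Cut $S^j$ into at most $CH_j$ pieces of size at most $\lfloor\kappa/m\rfloor$. On each piece, $x^j$ has $\ell_{\gamma_j}$ norm at most $(CrH_j)^{1/\gamma_j}$. By multilinearity,
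\[
R(A_I')\lesssim\prod_{j\in I}H_j^{1+1/\gamma_j}\ \max_{|S|\le\kappa}\ \max_{x^j\in T_{\gamma_j}(S)}R\big(A(x^j\omega^j:j\in I)\big).
\]
Choose independent uniform colours $\chi(i)\in[m]$ and put $\omega^\chi_i=\omega_i^{\chi(i)}$. Since $A$ vanishes on diagonals,
\[
A(x^j\omega^j:j\in I)=m^{|I|}\,\E_\chi A\big(x^j\one_{\{\chi=j\}}\omega^\chi:j\in I\big).
\]
Therefore $R(A_I')\lesssim\prod_jH_j^{1+1/\gamma_j}\cdot\E_\chi V^*_{\omega^\chi}$. The vector $\omega^\chi$ has the same law as $\omega$. By \eqref{LH} and H\"older's inequality, applied conditionally on the $\omega^j$, this bound has $L_r$ norm at most $C\|V_\omega^*\|_{L_r}$.

Finally, $A_{I\setminus\{j\}}$ does not depend on $(\omega^j,\eta^j)$, so $\|\Lambda_jR(A_{I\setminus\{j\}})\|_{L_r}\lesssim\|R(A_{I\setminus\{j\}})\|_{L_r}$ by \eqref{LH}. Now \eqref{rec} and the induction hypothesis give \eqref{ind}.
\end{proof}

\subsubsection{Counting cores}

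\begin{proof}[Proof of the second inequality in \eqref{two}]
Assign to each core $S$ the first triple $(A,I,\cJ)$, in some fixed order, at which $V_\omega(S)$ is attained. Here $\cJ$ is a marked partition of $[m]\setminus I$. There are at most $C$ triples. Fix one, and let $\mathcal C$ be the random family of cores assigned to it. The event $S\in\mathcal C$ depends only on $\omega_S=(\omega_i)_{i\in S}$.

Obtain $\tilde A$ from $A$ by summing over $l_j$ against $\omega_{i_j,l_j}$ for each $j\in I$, with the same $\omega$ in all these slots. With independent Rademacher vectors $\tilde\eps^j\in\R^\Omega$, define
\[
\Gamma=\Gamma(\omega)=\Big\|\Big\langle\tilde A,\bigotimes_{j\in I}\eps^j\eta^j\otimes\bigotimes_{j\notin I}\tilde\eps^j\Big\rangle\Big\|_{L_r(\eps,\eta,\tilde\eps)}.
\]

\emph{Step 1: two properties of $\Gamma$.}
We claim that
\begin{gather}
\|\Gamma\|_{L_r}\lesssim\|\Xi_A\|_{L_r},\label{G1}\\
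R\big(\tilde A(x^j:j\in I')\big)\lesssim\Gamma\qquad\text{for }I'\subseteq I,\ \ |S|\le\kappa,\ \ x^j\in T_{\gamma_j}(S).\label{G2}
\end{gather}
For \eqref{G1}, the decoupling inequality stated in the appendix lets us use an independent copy $\omega^j$ in each slot $j\in I$. It remains to replace $\tilde\eps^j$ by $\eps^j\eta^j\omega^j$ in the other slots, one at a time. Let $q$ be the largest even integer with $q\le r$. For vectors $b_i\in\R^{q_i}$,
\[
\Big\|\sum_{i,l}b_{i,l}\tilde\eps_{i,l}\Big\|_{L_r}\lesssim\Big\|\sum_i\|b_i\|_2\eps_i\Big\|_{L_q}\lesssim\Big\|\sum_i\eps_i\eta_i\langle b_i,\omega_i\rangle\Big\|_{L_q}.
\]
The first inequality follows from the estimate $\|\langle\eps,b\rangle\|_{L_r}\asymp N(b)$ and $q\ge r/2$. The second follows by expanding the $q$-th power, since $\E(\eta_i\langle b_i,\omega_i\rangle)^{2k}\ge(\|b_i\|_2^2/e)^k$. This proves \eqref{G1}.

For \eqref{G2}, let $x\in T_\gamma(S)$. With probability at least $2^{-|S|}e^{-r}$ we have $\eps_i\eta_ib_i\ge|x_ib_i|$ for all $i\in S$. Hence
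\[
|\langle x,b\rangle|\lesssim\Big\|\sum_{i\in S}\eps_i\eta_ib_i\Big\|_{L_r}\le\Big\|\sum_i\eps_i\eta_ib_i\Big\|_{L_r}.
\]
Use this in the slots of $I'$. In the slots of $I\setminus I'$, replace $\eta_i^j$ by $\E\eta_i^j\ge1/e$ using Jensen's inequality. Lemma~\ref{lem:rad} then gives \eqref{G2}. In particular, $V_\omega(S)\lesssim\Gamma$ for $S\in\mathcal C$.

\emph{Step 2: there are few cores.}
Freeze $\omega$ with $\Gamma>0$. For $Y=((Y^j)_{j\in I},(Y^J)_{J\in\cJ})$, let $F(Y)=\langle\tilde A,\bigotimes Y\rangle$, and let $b^j(Y)\in\R^n$ be the gradient of $F$ in $Y^j$. With $0/0=0$, put
\[
u_i(Y)=\sum_{j\in I}\min\Big\{1,\frac{r^2b_i^j(Y)^2}{N(b^j(Y))^2}\Big\}.
\]
Lemma~\ref{lem:N} gives $\sum_iu_i\le mr$. Therefore
\begin{equation}\label{total}
\sum_{S\subseteq[n]}\E_Z\prod_{i\in S}u_i(Z)=\E_Z\prod_{i\le n}(1+u_i(Z))\le e^{mr}.
\end{equation}
We show that each core makes a large contribution to this sum.

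Let $S\in\mathcal C$ with $V=V_\omega(S)>0$. Let $z=((x^j)_{j\in I},(y^J)_{J\in\cJ})$ be a maximizer, so that $F(z)=V$. Take $i\in S$. Since $A$ vanishes on diagonals, deleting the $i$-th coordinate of every $x^j$ lowers $F$ by exactly $\sum_jx_i^jb_i^j(z)$. Since $S$ is a core, this drop exceeds $(1-e^{-1/r})V\ge V/(2r)$. So there is $j=j(i)$ with $|x_i^jb_i^j(z)|\ge V/(2mr)$. For this $j$ and $Y=z+Z$,
\[
-\tfrac12\log u_i(Y)\le\log_+\frac{N(b^j(Y))}{\Gamma}+\log_+\frac{|b^j_i(z)|}{|b_i^j(Y)|}+\log_+(2m|x_i^j|)+\log_+\frac\Gamma V.
\]
By Lemma~\ref{lem:smooth}(c) and \eqref{G2}, $\E_ZN(b^j(Y))\lesssim\Gamma$. So the first term has mean at most $C$. So does the second, by Lemma~\ref{lem:smooth}(b). Since $|S|\le\kappa\lesssim r$ and $x^j\in T_{\gamma_j}(S)$, the third terms sum over $i\in S$ to at most $Cr$. For the same reason $\cost(z)\lesssim r$. Lemma~\ref{lem:smooth}(a) and the bound $V\lesssim\Gamma$ now give
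\[
\E_Z\prod_{i\in S}u_i(Z)\ge C^{-r}\min\{1,V/\Gamma\}^{2|S|}\ge C^{-r}(V/\Gamma)^{2\kappa}.
\]
Together with \eqref{total}, this yields
\begin{equation}\label{count}
\sum_{S\in\mathcal C}V_\omega(S)^{2\kappa}\le C^r\,\Gamma^{2\kappa}.
\end{equation}
This is also true when $\Gamma=0$, by \eqref{G2}.

\emph{Step 3: taking expectations.}
If $r\ge2D$, then $2\kappa=r$, and \eqref{count} and \eqref{G1} finish the proof.

Let $r<2D$, so that $\kappa=D$. Since $r$ is bounded, applying Khintchine's inequality slot by slot gives $\Gamma\lesssim\|\tilde A\|_{\HS}$. For $|S|\le D$, isotropy of the $\omega_i$ gives
\[
\E\big[\|\tilde A\|_{\HS}^2\,\big|\,\omega_S\big]\le\sum_{I'\subseteq I}\ \sum_{\bi_{I'}\in S^{I'}}\|A(e_{i_j}\omega:j\in I')\|_{\HS}^2\lesssim V_\omega(S)^2.
\]
By Jensen's inequality, $\E[\Gamma^{r-2D}\mid\omega_S]\gtrsim V_\omega(S)^{r-2D}$ when $S\in\mathcal C$ and $V_\omega(S)>0$. Multiply \eqref{count} by $\Gamma^{r-2D}$, take expectations, and condition on $\omega_S$ in the term for $S$. We get $\E\sum_{S\in\mathcal C}V_\omega(S)^r\lesssim\E\Gamma^r$, and \eqref{G1} again finishes the proof.
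\end{proof}

\subsubsection{From the model to polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $\omega_i=(\pi_{i,l}(X_i))_l$. The orthogonal expansion of $f$ reads
\[
f(X)-\E f(X)=\sum_{m=1}^D\frac1{m!}\langle\hat f^m,\omega^{\otimes m}\rangle.
\]
By Lemma~\ref{lem:dec}, its $L_r$ norm is comparable to $\max_A\|\Xi_A\|_{L_r}$ for $\mathcal A=\{\hat f^m\}_{m\le D}$ and $\alpha=\infty$. In this model $V_\omega=U_r$, so Proposition~\ref{prop:model} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the Appell polynomials of $X_i$ by the formal identity $e^{tx}/\E e^{tX_i}=\sum_kQ_{i,k}(x)t^k/k!$. Then $Q_{i,k}$ is monic of degree $k$, and $\E Q_{i,k}(X_i)=0$ for $k\ge1$. By \eqref{A}, the triangular change of basis between $(Q_{i,k})_{k\le D}$ and the monomials has bounded entries in both directions. We have
\begin{equation}\label{appell}
f(X)-\E f(X)=\sum_{\bk}\frac1{m!\,k_1!\cdots k_m!}\sum_{\bi}A^{\bk}_{\bi}\prod_{j=1}^mQ_{i_j,k_j}(X_{i_j}).
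\end{equation}
Indeed, this holds for the formal series $f=e^{\langle t,x\rangle}$, and hence for every monomial.

Let $\eta^{(k)}$ denote the vector $\eta$ with exponent $\alpha/k$. For $P_i=\sum_{k=1}^Da_{i,k}Q_{i,k}$ we claim that
\begin{equation}\label{comp}
\Big\|\sum_iP_i(X_i)\Big\|_{L_r}\lesssim\max_k\Big\|\sum_ia_{i,k}\eps_i\eta_i^{(k)}\delta_i\Big\|_{L_r}.
\end{equation}
We also claim the reverse inequality for extremal models; in the multi-affine case only $k=1$ occurs. We use the following comparison \cite[Lemma~4.6]{LT91}. If two sequences of independent symmetric variables satisfy $\PP\{|\zeta_i|>t\}\le K\PP\{|\zeta_i'|>t\}$ for all $i$ and $t>0$, with $K\ge1$, then $\|\sum\zeta_i\|_{L_r}\le K\|\sum\zeta_i'\|_{L_r}$.

For \eqref{comp}, treat each $k$ separately. By symmetrization, $Q_{i,k}(X_i)$ may be replaced by $\eps_i(Q_{i,k}(X_i)-Q_{i,k}(0))$. This has modulus at most $C\delta_i(1+|\xi_i|)^k$. By \eqref{A}, $\PP\{(1+|\xi_i|)^k>2^kt\}\le e\,\PP\{\eta_i^{(k)}>t\}$, and the comparison applies.

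For the reverse inequality, $\|\sum\eps_iP_i(X_i)\|_{L_r}\le2\|\sum P_i(X_i)\|_{L_r}$ because the terms are centered. So it suffices to show that
\begin{equation}\label{rev}
\PP\{|P_i(\xi_i)|>c|a_{i,k}|t\}\ge c\,\PP\{\eta_i^{(k)}>t\}\qquad(t>0,\ a_{i,k}\ne0).
\end{equation}
Let $s=\max\{1,t^{1/k}\}$. The polynomial $u\mapsto P_i(su)$ has a coefficient of modulus at least $c|a_{i,k}|s^k$. By the Remez inequality, both $|P_i(su)|$ and $|P_i(-su)|$ exceed $c|a_{i,k}|s^k$ for all $u$ in a subset of $[1/2,1]$ of measure at least $1/4$. In the Weibull case, $|\xi_i|/s$ lies in this set with probability at least $ce^{-s^\alpha}$, which gives \eqref{rev}. If $\alpha=\infty$, only $t<1$ matters, so $s=1$ and the uniform case follows in the same way. In the multi-affine case, $|Q_{i,1}(\xi_i)|=|\xi_i-\E X_i|\ge1/2$. This proves \eqref{rev}.

Now take $\omega_i=\delta_i/\sqrt{p_i}$. Let $\mathcal A$ consist of the tensors $(A^{\bk}_{\bi}\prod_j\sqrt{p_{i_j}})_{\bi}$, with $\gamma_j=\alpha/k_j$. Apply Lemma~\ref{lem:dec} to \eqref{appell}, and then apply \eqref{comp} in one slot after another. We obtain
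\begin{equation}\label{red}
\|f(X)-\E f(X)\|_{L_r}\lesssim\max_{A\in\mathcal A}\|\Xi_A\|_{L_r},
\end{equation}
and the reverse inequality for extremal models. Here $V_\omega(S)=V_r(S\cap\Delta)$. The cores of $V_\omega$ are therefore exactly the cores of $V_r$ that lie in $\Delta$, and $\Phi=\Phi_r$. Proposition~\ref{prop:model} completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:tail}}

Part (a) is Markov's inequality.

For (b), take $S$ and $(x^j)$ attaining $W_r$. Cut $S$ into at most $CL$ pieces of size at most $r/L$. By H\"older's inequality, the $\ell_{\alpha/k_j}$ norms of the restrictions of $x^j$ to the pieces sum to at most $(CL)^{(1-1/\alpha)_+}r^{k_j/\alpha}$. So $W_r\lesssim L^{D(1-1/\alpha)_+}V_r(S')$ for some union $S'$ of at most $D$ pieces. Since $\PP\{S'\subseteq\Delta\}\ge e^{-Dr}$, Theorem~\ref{thm:main} gives $V_r(S')\lesssim\Phi_r$.

For (c), let $\zeta_i=a_i\eps_i\eta_i\delta_i$ and $\zeta=\sum\zeta_i$. Since $r\ge L$, we have $\|\zeta_i\|_{L_{2r}}\lesssim\|\zeta_i\|_{L_r}$. The Hoffmann-J{\o}rgensen inequality \cite[Proposition~6.7]{LT91} states that
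\[
\PP\{|\zeta|>3t\}\le4\PP\{|\zeta|>t\}^2+\PP\{\max_i|\zeta_i|>t\}.
\]
Integrate it against $2rt^{2r-1}$, using $t^r\PP\{|\zeta|>t\}\le\E|\zeta|^r$ and $\sum_i\E|\zeta_i|^r\le\E|\zeta|^r$. This gives $\|\zeta\|_{L_{2r}}\lesssim\|\zeta\|_{L_r}$. Minkowski's integral inequality extends this bound to $\Xi_A$, one slot at a time. By \eqref{red} and its reverse, the bound also holds for $f(X)-\E f(X)$. The Paley--Zygmund inequality for $|f(X)-\E f(X)|^r$ now gives (c). \qed

\subsection{Proofs of Theorem~\ref{thm:dist} and Corollary~\ref{cor:smin}}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Assume $\|B\|_{\op}=1$, and put $M=B^\top B$ and $h=p^{d/2}\|B\|_{\HS}$. Then $f=\langle MX,X\rangle$ is a polynomial of degree $2d$ in the variables $X_i^{(s)}$, with mean $h^2$. After rescaling by $K$, Theorem~\ref{thm:main} applies, and we bound $W_r$.

An expected derivative of $f$ vanishes unless each factor $X^{(s)}$ is differentiated either twice or not at all. So $A^{\bk}$ is a sum of boundedly many tensors, in each of which every factor plays one of three roles:
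\begin{itemize}
\item it is traced out with weight $p$;
\item it gives one \emph{diagonal} slot, with $k_j=2$;
\item it gives a \emph{row} slot and a \emph{column} slot, with $k_j=1$ and distinct indices.
\end{itemize}
Deleting the entries of $M$ whose row and column indices agree in a given factor at most doubles the operator norm. Hence $W_r$ is bounded by boundedly many terms $C|\langle M',T\rangle|$, where $\|M'\|_{\op}\le2^d$ and $\|M'\|_{\HS}\le\|B\|_{\HS}$. Up to permutations of rows and of columns, $T$ is a Kronecker product of the following matrices.
\begin{itemize}
\item Each traced factor gives $p\,\mathrm{Id}_n$, of nuclear norm $np$.
\item Each $j\in I$ gives a vector or a diagonal matrix. Since $\alpha\le2$, its nuclear norm is at most $r^{k_j/\alpha}$.
\item Each block of $\cJ$ with $a_1$ row slots, $a_2$ column slots and $a_3$ diagonal slots gives a matrix of rank at most $n^{a_3+\min(a_1,a_2)}$ and Hilbert--Schmidt norm at most $\sqrt r\,p^{(a_1+a_2+a_3)/2}$. Its nuclear norm is at most $\sqrt r\,(np)^{(a_1+a_2+2a_3-1)/2}$.
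\end{itemize}
Put $v=\sum_{j\in I}k_j+|\cJ|$. Multiplying these bounds shows that $T$ has nuclear norm at most $r^{v/\alpha}(np)^{d-v/2}$. For $2\le v\le2d$ this is at most $\sigma^2$, where
\[
\sigma=r^{1/\alpha}(np)^{(d-1)/2}+r^{d/\alpha}.
\]
If $v=1$, then $I=\emptyset$ and $|\cJ|=1$, because $|\bk|$ is even. With $u\le d-1$ traced factors, $\|T\|_{\HS}\le\sqrt r\,(p\sqrt n)^up^{(d-u)/2}\le p^{d/2}\sigma$. Altogether $W_r\lesssim h\sigma+\sigma^2$.

So $|f-h^2|\lesssim h\sigma+\sigma^2$ with probability at least $1-e^{-r}$. Since $|\sqrt f-h|\le\min\{|f-h^2|/h,\ |f-h^2|^{1/2}\}$, on this event $|\sqrt f-h|\lesssim\sigma$. Take $r$ to be a small multiple of the minimum in the theorem. If that number is below $2$, the claim is trivial after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smin}]
Let $\rho_j$ be the distance from the $j$-th column to the span of the others. This span has codimension at least $\eps n^d$. Condition on it, and apply Theorem~\ref{thm:dist} to the projection onto its orthogonal complement, with $t=\frac12\sqrt\eps\,(np)^{d/2}$. We get $\PP\{\rho_j\le t\}\le2\exp[-c(\eps np)^{\alpha/2}]$. The hypothesis on $\eps np$ absorbs a union bound over $j$. If $\rho_j>t$ for all $j$, the negative second moment identity gives
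\[
\sigma_{\min}(\mathbf X)^{-2}\le\sum_j\rho_j^{-2}<\frac m{t^2}\le\frac{4(1-\eps)}{\eps p^d}.\qedhere
\]
\end{proof}

\appendix
\section{Supplementary proofs}

\begin{proof}[Proof of Lemma~\ref{lem:rad}]
Let $b$ be a tensor indexed by a marked block $J$, with slices $b_i$ along the marked slot $s$. By the linear estimate, Jensen's inequality and Khintchine's inequality,
\[
\Big\|\Big\langle b,\bigotimes_{j\in J}\eps^j\Big\rangle\Big\|_{L_r}\gtrsim N\Big(\Big(\E\Big|\Big\langle b_i,\bigotimes_{j\in J\setminus\{s\}}\eps^j\Big\rangle\Big|\Big)_i\Big)\gtrsim N_J(b).
\]
Using this conditionally, one block at a time, gives the lower bound.

For the upper bound we adapt the smoothing argument of \cite{AA25,Mel26}. By induction it suffices to show that $\|R(A(\eps))\|_{L_r}\lesssim R(A)$, where $A(\eps)$ is the contraction in the last slot. Fix a marked partition $\cJ$ of $[m-1]$, and let $b(Y)$ be the vector obtained by contracting $A$ with a family $Y$ indexed by its blocks. Put $g(Y)=|\langle\eps,b(Y)\rangle|/N(b(Y))$, with $0/0=0$. For admissible $y$, parts (b), (a) and (c) of Lemma~\ref{lem:smooth} give in turn
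\begin{align*}
|\langle\eps,b(y)\rangle|&\lesssim\exp\E_Z\log|\langle\eps,b(y+Z)\rangle|\\
&\lesssim\|g(Z)\|_{L_r(Z)}\,\E_ZN(b(y+Z))\lesssim\|g(Z)\|_{L_r(Z)}R(A).
\end{align*}
The right side does not depend on $y$. Since $\|g(Y)\|_{L_r(\eps)}\le C$ for every $Y$, Fubini's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
Let $F_m$ be the $m$-th inner sum on the left. Resampling each coordinate independently with probability $1-\rho$, and averaging, is a contraction of $L_r$. It maps $\sum F_m$ to $\sum\rho^mF_m$. Interpolating this polynomial in $\rho\in[0,1]$ gives $\|F_m\|_{L_r}\lesssim\|\sum_kF_k\|_{L_r}$.

The decoupling theorem \cite[Theorem~3.1.1]{dlPG99} states the following for independent variables with values in any measurable spaces and for arbitrary integrable kernels. The $L_r$ norm of a sum over distinct indices is at most $C_m$ times that of its decoupled version, and the converse holds when the kernels are permutation invariant. This gives the first claim. The signs are inserted by symmetrizing in one slot at a time.
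\end{proof}

\end{document}
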